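# Geometric theta-lifting for (GSp₂ₙ, GSO₂ₘ) with integral and modular coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lysenko proved that geometric theta-lifting for $(\mathrm{GSp}_{2n},\mathrm{GSO}_{2m})$ commutes with Hecke functors on $\overline{\mathbb Q}_\ell$-sheaves. We prove an integral and modular version for all $m,n$ and every prime $\ell$ other than the characteristic, including $\ell=2$. We also identify the spherical Weil category with the representation category of the smaller dual group scheme. This proves, in a stronger form, Lysenko's two conjectures on that category.

## 1. Introduction

Let $X$ be a smooth projective connected curve over an algebraically closed field $k$ of characteristic $p>2$, and let $\pi:\tilde X\to X$ be an étale double cover. Let $m,n\ge1$, let $G=\mathrm{GSp}_{2n}$, and let $H$ be the form of $\mathrm{GSO}_{2m}$ defined by $\pi$.

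The stack $\mathrm{Bun}_{G,H}$ classifies a $G$-torsor $(M,\wedge^2M\to A)$, an $H$-torsor $(V,\mathrm{Sym}^2V\to C)$, and an isomorphism $A\otimes C\cong\Omega$. Name the small and the big group by
$$(S,B)=(H,G)\ \text{ if } m\le n,\qquad (S,B)=(G,H)\ \text{ if } m>n.$$
The theta kernel $\mathrm{Aut}_{G,H}$ on $\mathrm{Bun}_{G,H}$ defines the theta-lifting functor
$$F_B:D(\mathrm{Bun}_S)\to D(\mathrm{Bun}_B),\qquad F_B(K)=\mathrm{pr}_{B!}(\mathrm{Aut}_{G,H}\otimes \mathrm{pr}_S^*K)[-\dim \mathrm{Bun}_S].$$
Our conventions for the Hecke functors $H^\leftarrow,H^\rightarrow$ are those of [Ly].

### Previous results

Let $\kappa_0:\check S\times\mathbb G_m\to\check B$ be Lysenko's homomorphism over $\overline{\mathbb Q}_\ell$. It is an embedding of GSpin groups on $\check S$, and the torus of Arthur's $\mathrm{SL}_2$ on $\mathbb G_m$. It is trivial on $\mathbb G_m$ when $m\in\{n,n+1\}$.

For a representation $\rho$ of $\check B$, let $\rho_i$ be its part of $\mathbb G_m$-weight $i$, viewed as a representation of $\check S$. Lysenko's main theorem [Ly, Theorem 2.5.5] gives
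$$H_B^\leftarrow(\rho,F_B(K))\cong\bigoplus_i(\mathrm{id}\boxtimes F_B)H_S^\leftarrow(\rho_i,K)[-i]\tag{1}$$
on $\tilde X\times \mathrm{Bun}_B$, with $\overline{\mathbb Q}_\ell$-coefficients. It extends [Ly′] and geometrizes a theorem of Rallis [Ra].

Mezer [Me] has since described the derived local category for the isometry pair $(\mathrm{Sp}_{2n},\mathrm{SO}_{2n})$, using complex D-modules, and has announced unequal ranks as future work. Other dual pairs are treated in [BFKT, Fu]. These results use coefficients of characteristic zero. A modular theta correspondence for functions is studied by Trias [Tr]. I know of no earlier integral or modular version of (1).

### New results

Fix any prime $\ell\neq p$. Let $\Lambda$ be $\overline{\mathbb Z}_\ell$, $\overline{\mathbb F}_\ell$ or $\overline{\mathbb Q}_\ell$. Representations are finitely presented over $\Lambda$ and may have torsion.

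**Theorem A.** There is a $\overline{\mathbb Z}_\ell$-form of $\mathrm{Aut}_{G,H}$ whose stalks are shifted free modules of rank one. There is a homomorphism $\kappa:\check S\times\mathbb G_m\to\check B$ over $\overline{\mathbb Z}_\ell$, a closed immersion on $\check S$, whose generic fibre is conjugate to $\kappa_0$. Define $F_B$ and $\rho_i$ over $\Lambda$ using these.

1. For all $m,n,\rho,K$, the complex $H^\leftarrow_B(\rho,F_B(K))$ has a finite filtration, functorial in $\rho$ and $K$, with graded pieces $(\mathrm{id}\boxtimes F_B)H^\leftarrow_S(\rho_i,K)[-i]$.
2. If $m\in\{n,n+1\}$, then (1) holds over $\Lambda$, functorially and compatibly with tensor products. That is, for flat $\rho,\rho'$, the isomorphism for $\rho\otimes\rho'$ is obtained by applying those for $\rho'$ and $\rho$ successively at the same point.
3. The filtration splits if $\Lambda$ is a field of characteristic different from $2$ and $\rho|_{\check S}$ is tilting. In particular it always splits over $\overline{\mathbb Q}_\ell$, which recovers (1).

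For $a\in\mathbb Z$ we construct a derived local Weil category $\mathcal C_a$ over $\Lambda$. Over $\overline{\mathbb Q}_\ell$ its heart is Lysenko's category $\mathrm{Weil}_a$. Let $I\in\mathcal C_0$ be the vacuum object, and put
$$\rho*-=H^\leftarrow_B(\rho,-),\qquad \tau\star-=H^\rightarrow_S(\tau,-).$$
Representations are graded by the central $\mathbb G_m$ dual to the similitude character. We normalize this *degree* so that degree $a$ carries $\mathcal C_0$ to $\mathcal C_a$.

**Theorem B.** For all $m,n,a$ and $\Lambda$, the functor $\tau\mapsto\tau\star I$ is an equivalence from the category of degree $a$ representations of $\check S$ to $\mathcal C_a^\heartsuit$.

Conjectures 5.10.6 and 5.11.4 of [Ly] predict this over $\overline{\mathbb Q}_\ell$, with $\mathrm{Weil}_a$ replaced by its subcategory of semisimple objects. Theorem B proves both conjectures and shows that $\mathrm{Weil}_a$ is itself semisimple.

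**Theorem C.** There are isomorphisms ${}^pH^i(\rho*I)\cong\rho_i\star I$, functorial in $\rho$.

The perverse filtration of $\rho*I$ need not split. It fails to split in characteristic $2$ for the vector representation whenever $m\ge n+2$ (§4.5).

The proof in [Ly] uses purity, the decomposition theorem and Frobenius traces, which do not give integral statements. We use instead a geometric form of Howe's lattice-model argument [MVW, Ch. 5] and a fusion argument modelled on [MV]. Characteristic zero results of [Ly] supply dimension bounds and ranks.

**Scope.** We work over $\tilde X$, as in (1). We do not treat descent along $\pi$, which is part of Lysenko's functoriality datum and is vacuous for split $H$. We do not claim that the splittings in Theorem A(3) respect tensor products. We also do not compute the full Ext algebra, as Mezer does in his case.

## 2. The Weil category with coefficients

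In §§2–4, $\mathbb K$ is a finite extension of $\mathbb Q_\ell(\mu_p)$, with ring of integers $\mathbb O$, uniformizer $\varpi$ and residue field $\mathbb F$, and $\Lambda\in\{\mathbb K,\mathbb O,\mathbb F\}$. The statements of §1 follow by taking the union over $\mathbb K$.

As usual, arc groups are replaced by finite jet groups, and ind-schemes by finite-dimensional closed pieces. We use the geometric Satake equivalence over $\Lambda$ [MV]. Fix a nontrivial Artin–Schreier sheaf $\mathcal L_\psi$.

### 2.1. Intertwiners

Let $(E,\omega)$ be a symplectic bundle on a stack $Z$. Its Heisenberg group is $\mathrm{He}(E)=E\times\mathbb A^1$, with
$$(e,z)(e',z')=(e+e',\,z+z'+\tfrac12\omega(e,e')).$$
For a Lagrangian subbundle $N$, the quotient $N\backslash\mathrm{He}(E)$ is an $\mathbb A^1$-torsor over $E/N$. The *model* attached to $N$ is the category of bounded constructible $\mathcal L_\psi$-equivariant complexes on this torsor. Locally it is $D^b_c(E/N)$, and we give it that perverse t-structure.

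An *intertwiner* from $N$ to $N'$ is a convolution kernel on $\mathrm{He}(E)$, equivariant on the two sides for $N'\times\mathbb A^1$ and $N\times\mathbb A^1$, which is invertible and fibrewise t-exact. We use two facts.

- **(I1)** If $E/(N+N')$ is locally free, then averaging over $N'/(N\cap N')$, suitably shifted, is an intertwiner. Indeed, it is a partial Fourier transform. Using a Lagrangian transverse to both $N$ and $N'$, we see that intertwiners always exist locally.
- **(I2)** Two intertwiners from $N$ to $N'$ differ by a rank one local system on $Z$. Indeed, a kernel from $N$ to $N$ is supported on $N\times\mathbb A^1$, so these kernels form the monoidal category $D^b_c(Z)$.

A *Weil structure* on $Z$ is a family of models on a smooth cover, glued by intertwiners. By (I2), intertwiners form an ordinary groupoid. So gluing requires only cocycle isomorphisms satisfying the usual identity on fourfold overlaps. By descent, a Weil structure gives a stable category with a t-structure. Pullback and compactly supported pushforward along representable maps of bases are defined, since they commute with convolution.

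For a symplectic Tate space we apply this to $E=R^\perp/R$, for small isotropic lattices $R$, and take the union as in [LL, §6]. The model for $R^\perp/R$ consists of the objects equivariant under right translation by $R$. Intertwiners commute with right translations, so by (I2) their groupoid does not depend on $R$.

### 2.2. The categories $\mathcal C_a$

For $\mathbf a\in\mathbb Z^r$, let $\mathcal Y_{\mathbf a}$ classify:

- points $x_1,\dots,x_r\in\mathbb A^1$;
- torsors $(M,A)$ and $(V,C)$ for the split groups on the formal neighbourhood of these points;
- an isomorphism $A\otimes C\cong\Omega(\sum a_ix_i)$.

Put $W=M\otimes V$. A subscript $F$ denotes sections over the punctured neighbourhood. The residue makes $W_F$ a symplectic Tate space. For one fixed point, with local ring $O=k[[t]]$, we have $\mathcal Y_a=B\mathcal T_a$ for a connected arc group $\mathcal T_a$.

A Lagrangian $L\subset M$ gives the Lagrangian $L\otimes V_F$ and hence the *$L$-model*. A maximal isotropic $U\subset V$, in a fixed one of the two families, gives $M\otimes U_F$ and the *$U$-model*. These are the two Schrödinger models of [Ly]. By (I1) there is an intertwiner $\zeta_{U,L}$ from the first to the second.

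**Lemma 1.** Let $Z$ carry a family of points $x_i$ and torsors $(V,C)$. Let $Z_j\to Z$ classify the remaining datum $M$ together with $j$ Lagrangians in $M$. The $L$-model on $Z_1$ descends uniquely to a Weil structure on $Z_0$. The same holds with $(M,L)$ and $(V,U)$ interchanged.

*Proof.* Each $Z_j\to Z$ is smooth with connected fibres. The stack $Z_1$ is a gerbe over $Z$ with connected inertia. So is the fibrewise dense open part of $Z_2$ where the two subspaces are in general position, because an intersection of two parabolic subgroups is connected. An isomorphism of local systems extends uniquely from such an open part. Hence local systems on $Z$, $Z_1$ and $Z_2$ are the same.

By (I2), an intertwiner between the two models on $Z_2$, identified with the identity on the diagonal, is therefore unique up to unique isomorphism. Normalized cocycle isomorphisms on $Z_3$ are unique by connectedness. So existence can be checked locally on $Z$. There we choose $U$ and take $\zeta_{U,L_2}^{-1}\zeta_{U,L_1}$. The other case is symmetric. ∎

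We obtain a Weil structure on $\mathcal Y_{\mathbf a}$. By construction it descends both the $L$-model and the $U$-model, identified by $\zeta$. Over distinct points it factorizes by external product. Let $\mathcal C_a$ be the resulting category on $B\mathcal T_a$, normalized so that forgetting equivariance is t-exact.

**The vacuum.** If $\mathbf a=0$, then $W$ is Lagrangian. By (I1) and Lemma 1, our structure is the *lattice model* attached to $W$. The object $I$ is the skyscraper at $0\in W_F/W$. In either Schrödinger model it is the constant perverse sheaf on the standard lattice.

**Hecke functors.** A modification of $V$ does not change the $L$-model. By Lemma 1, the identity of that model descends to a *Hecke intertwiner* between the Weil structures at the two ends of the modification. These intertwiners are compatible with composition. Modifications of $M$ are treated in the same way using $U$. This defines the actions $*$ and $\star$. In the respective Schrödinger models they are given by the formulas of [Ly, §5.7].

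The two kinds of Hecke intertwiner commute. To see this, modify $M$ at $x_1$ and $V$ at $x_2$. The resulting square of intertwiners commutes up to a rank one local system, which factorization trivializes for $x_1\ne x_2$. The parameter stack is smooth-locally a product of $\mathbb A^2$ and two Schubert varieties, so the trivialization extends uniquely over the diagonal. The same continuity argument with more points shows that it respects composition in each variable. Normalizing shifts are always moved by the Koszul rule.

**Lemma 2.** Over $\overline{\mathbb Q}_\ell$, the heart $\mathcal C_a^\heartsuit$ is $\mathrm{Weil}_a$.

*Proof.* Split $M$ and $V$ into pairs of maximal isotropic summands. Let $\mathcal T',\mathcal T''\subset\mathcal T_a$ be the stabilizers of the splittings of $M$ and of $V$, respectively. By [Ly, Definition 5.6.1], $\mathrm{Weil}_a$ consists of the perverse objects that are $\mathcal T'$-equivariant in the $L$-model and $\mathcal T''$-equivariant in the $U$-model.

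The product map $\mathcal T'\times\mathcal T''\to\mathcal T_a$ is smooth and surjective with connected fibres. Pullback along it is thus fully faithful on perverse sheaves. So the two conditions together are equivalent to $\mathcal T_a$-equivariance. ∎

We use the following local results over $\overline{\mathbb Q}_\ell$. Both concern only isomorphism classes of objects.

- **(L1)** Each $\tau\star I$ is perverse [Ly, Propositions 5.10.2 and 5.11.2].
- **(L2)** $\rho*I\cong\bigoplus_i\rho_i\star I[-i]$, with weights taken for $\kappa_0$ [Ly, Theorem 5.7.11]. We need this only on perverse cohomology.

## 3. Proof of Theorem B

Write $P$ for the standard lattice of $S$ and $Q$ for that of $B$, so that $\{P,Q\}=\{M,V\}$. Let $2b$ be the rank of $Q$.

For $(P,Q)\in\mathcal Y_a$, let $\mathrm{Gr}_a\subset\mathrm{Gr}_S$ consist of the lattices $P'$ with $(P',Q)\in\mathcal Y_0$. Its $\mathcal T_a$-equivariant perverse sheaves are the degree $a$ representations of $\check S$. Write $j_\lambda:\mathrm{Gr}^\lambda\to\mathrm{Gr}_a$ for an orbit, and $d_\lambda$ for its dimension.

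Let $I_{P'}$ be the vacuum of $P'\otimes Q$, transported by the Hecke intertwiner. For any complex $\mathcal F$ on $\mathrm{Gr}_a$, let $\mathcal F\star I$ be the pushforward of $\mathcal F\otimes I_{P'}$ along $\mathrm{Gr}_a$.

Suppose $a=0$ and $P'\in\mathrm{Gr}^\lambda$, and put $|\lambda|=\sum|\lambda_i|=\dim(P+P')/P$. By (I1) and (I2), in the lattice model $I_{P'}$ is a perverse rank one local system on the vector space $((P+P')\otimes Q)/W$. This space has dimension $2b|\lambda|$.

We have $d_\lambda\le(2m-2)|\lambda|$ for $\mathrm{SO}_{2m}$ and $d_\lambda\le 2n|\lambda|$ for $\mathrm{Sp}_{2n}$. In both cases $d_\lambda$ is even. By the definition of $S$,
$$2b|\lambda|-d_\lambda\ge2|\lambda|.\tag{2}$$
This is the inequality that defines "good" theories in the study of Coulomb branches.

### 3.1. Exactness and extensions

**Lemma 3.** For every $\Lambda$, the functor $\mathcal F\mapsto\mathcal F\star I$ on $D^b_{\mathcal T_a}(\mathrm{Gr}_a)$ is t-exact.

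*Proof.* Use the Schrödinger model on which $S$ acts linearly. There
$$j_{\lambda!}\Lambda[d_\lambda]\star I=f_!\Lambda[\dim Y],$$
where $Y$ is a vector bundle over $\mathrm{Gr}^\lambda$ and $f$ maps $Y$ to a vector space. This complex lies in ${}^pD^{\le0}$ exactly when, for each $e$, the locus where $f$ has fibres of dimension at least $e$ has dimension at most $\dim Y-2e$.

This condition does not involve $\Lambda$, and it holds by (L1). So the functor is right t-exact. Over a field it commutes with Verdier duality, so it is t-exact.

Over $\mathbb O$, the case of representations killed by $\varpi$ follows. If $\tau$ is free, then $(\tau\star I)\otimes^L\mathbb F$ is perverse, so $\tau\star I$ is perverse by Nakayama's lemma. Every representation is an iterated extension of these two kinds. ∎

**Lemma 4.** The map $\mathrm{Ext}^i(\tau,\tau')\to\mathrm{Hom}^i(\tau\star I,\tau'\star I)$ is bijective for $i=0,1$.

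*Proof.* We prove more. For $\mathcal F\in{}^pD^{\le0}_{\mathcal T_a}(\mathrm{Gr}_a)$, the cone of
$$R\mathrm{Hom}(\mathcal F,\tau')\to R\mathrm{Hom}(\mathcal F\star I,\tau'\star I)$$
lies in degrees $\ge2$.

The claim is stable under extensions in $\tau'$. If $\varpi\tau'=0$, it reduces to the case $\Lambda=\mathbb F$ on replacing $\mathcal F$ by $\mathcal F\otimes^L\mathbb F$. So we may assume $\tau'$ is free. By rigidity we may then assume $a=0$ and $\tau'=\mathbf 1$. By dévissage, take $\mathcal F=j_{\lambda!}\mathcal N[d_\lambda]$ with $\mathcal N$ a finitely generated $\Lambda$-module.

For $\lambda=0$ the map is an isomorphism, because $I$ is a skyscraper. For $\lambda\ne0$ its source is zero. Let $J_\lambda\subset\mathcal T_0$ be the stabilizer of a point $P'\in\mathrm{Gr}^\lambda$. The stalk of $I_{P'}$ at the origin is $\Lambda[2b|\lambda|]$. Adjunction along the smooth map $BJ_\lambda\to B\mathcal T_0$ therefore gives
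$$R\mathrm{Hom}(j_{\lambda!}\mathcal N[d_\lambda]\star I,I)=R\mathrm{Hom}_{BJ_\lambda}(\mathcal N,\Lambda)[d_\lambda-2b|\lambda|].\tag{3}$$
By (2) this lies in degrees $\ge2$. ∎

### 3.2. Generation

Let $J_Q\subset\mathcal T_0$ be the arc group of $\mathrm{Sp}(Q)$ or $\mathrm{SO}(Q)$.

**Proposition 5.** Let $J\subset\mathcal T_0$ be a closed subgroup of finite codimension containing $J_Q$. The $J$-equivariant lattice model is generated, under cones, by the objects $\mathcal F\star I$ with $\mathcal F\in D^b_J(\mathrm{Gr}_0)$.

*Proof.* Trivialize $A$ and $C$. Let $\eta=\pm1$ be the symmetry sign of the form on $Q$, so that the form on $P$ has sign $-\eta$. Every class in $W_F/W$ has a representative
$$w=\sum_{i=1}^r t^{-\lambda_i}u_i\otimes y_i,\qquad\lambda_1\ge\dots\ge\lambda_r>0,$$
where $(u_i)$ is part of a basis of $P$ and $(y_i)$ is part of a basis of $Q$. The class determines
$$P^+(w)=P+\sum_i Ot^{-\lambda_i}u_i,\qquad |w|=\dim P^+(w)/P.$$
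The sets $\{|w|\le e\}$ are closed. Put $\mu_{ij}=\min(\lambda_i,\lambda_j)$ and $\nu_{ij}=\max(\lambda_i,\lambda_j)$.

We use the following fact for both $(u_i)$ and $(y_i)$.

**(H)** Suppose the Gram matrix agrees, entrywise modulo $t^{\mu_{ij}}$, with a given matrix of the same symmetry type. Then equality can be achieved by changing the $j$-th vector modulo $t^{\lambda_j}$, for each $j$.

To prove (H), correct the vectors in order. At step $j$ the equations for the entries $(i,j)$ with $i\le j$ hold modulo $t^{\lambda_j}$. They are smooth in the $j$-th vector, because the vectors are independent modulo $t$ and $p\ne2$. Hensel's lemma applies.

*Step 1: the support.* Suppose a $J_Q$-equivariant object has a nonzero stalk at $w$. Let $\xi\in\mathrm{Lie}\,J_Q$ satisfy $\xi w\in W$. For $z$ in a dense open subset of $\mathbb A^1$, put
$$g_z=(1+z\xi/2)(1-z\xi/2)^{-1}\in J_Q.$$
Then $w_z=g_zw-w=(1-z\xi/2)^{-1}z\xi w$ lies in $W$. Since $w_z=z\xi w+\frac z2\xi w_z$ and $\omega(w,\xi w_z)=-\omega(\xi w,w_z)=0$, we get
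$$\omega(w,w_z)=z\,\omega(w,\xi w).$$
Thus $g_z$ translates the fibre of the $\mathbb A^1$-torsor over $w$ by $\frac z2\omega(w,\xi w)$. The Artin–Schreier sheaf of a nonzero linear function is nonconstant on every dense open set. So equivariance forces $\omega(w,\xi w)=0$.

Choose $y_i^*\in Q$ with $(y_i,y_j^*)=\delta_{ij}$. For $c\in t^{\nu_{ij}}O$ take
$$\xi(y)=c\big((y,y_i^*)y_j^*-\eta\,(y,y_j^*)y_i^*\big).$$
Then $\xi w\in W$ and $\omega(w,\xi w)=2\,\mathrm{Res}\,\big(ct^{-\lambda_i-\lambda_j}(u_j,u_i)\,dt\big)$. Hence $(u_i,u_j)\in t^{\mu_{ij}}O$. By (H) we may take the span of the $u_i$ to be isotropic. Therefore $r\le\min(m,n)$, and $P^+(w)=P+P'$ for some $P'\in\mathrm{Gr}_0$.

Let $Y_\lambda$ be the variety of lattices $P+P'$ with $P'\in\mathrm{Gr}^\lambda$, and let $\Xi_\lambda=\{w:P^+(w)\in Y_\lambda\}$. We have shown that all stalks vanish outside the locally closed sets $\Xi_\lambda$.

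*Step 2: sheaves on $\Xi_\lambda$.* Fix $P^+\in Y_\lambda$, with dual lattice $P^-$. Complete $(u_i)$ to a hyperbolic system $(u_i,u_i^*)$. The lattices $P'\in\mathrm{Gr}^\lambda$ over $P^+$ are exactly
$$P'_c=P^-+\sum_iOt^{-\lambda_i}\Big(u_i+\sum_jc_{ij}u_j^*\Big),\qquad c_{ij}=\eta c_{ji}\in t^{\nu_{ij}}O/t^{\lambda_i+\lambda_j}O.$$
So $\mathrm{Gr}^\lambda\to Y_\lambda$ is a torsor under a vector bundle $\mathcal Z$.

The fibre of $\Xi_\lambda$ over $P^+$ consists of tuples $y_i\in Q/t^{\lambda_i}Q$ that are independent modulo $t$. Let $\gamma(w)$ be the matrix $\big((y_i,y_j)\bmod t^{\mu_{ij}}\big)$. The perfect pairing
$$\langle c,\gamma\rangle=\tfrac12\,\mathrm{Res}\sum_{i,j}t^{-\lambda_i-\lambda_j}c_{ij}\gamma_{ji}\,dt$$
turns $\gamma$ into a map $\Xi_\lambda\to\mathcal Z^*$. This map is smooth, and it is surjective because $r\le b$.

By (H) and Witt's extension theorem over $O$, each fibre of $\gamma$ is one $J_Q$-orbit. When $Q$ is orthogonal we can arrange determinant one: here $r<b$, so some vector of unit length is orthogonal to all the $y_i$, and we may compose with its reflection.

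The stabilizers are connected. The Cayley transform identifies the part congruent to $1$ modulo $t$ with the linear space
$$\{\xi\in t\,\mathrm{Lie}\,J_Q:\ \xi y_i\in t^{\lambda_i}Q\text{ for all }i\}.$$
By Hensel's lemma, the image modulo $t$ is the pointwise stabilizer of a subspace of $Q/tQ$. That group is an extension of a symplectic or special orthogonal group by a connected unipotent group.

Thus $[\Xi_\lambda/J_Q]$ is a gerbe over $\mathcal Z^*$ with connected inertia. Equivariant constructible sheaves on $\Xi_\lambda$ therefore descend uniquely along $\gamma$.

*Step 3: Fourier transform.* The class of $w$ has the representative
$$w_c=w+\sum_{i,j} t^{-\lambda_i}c_{ij}u_j^*\otimes y_i\in P'_c\otimes Q,$$
and $\frac12\omega(w,w_c-w)=\langle c,\gamma(w)\rangle$. So each $P'_c$ trivializes the $\mathbb A^1$-torsor at $w$, and varying $c$ changes the trivialization by this pairing, up to a fixed sign.

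Consequently the torsor on $\Xi_\lambda$ is pulled back from the torsor over $\mathcal Z^*$ of affine functions on the fibres of $\mathrm{Gr}^\lambda\to Y_\lambda$. Moreover $I_{P'}$ is the pullback of the Fourier kernel. Up to a shift and a twist of $\mathcal F$ by a rank one local system,
$$(j_{\lambda!}\mathcal F\star I)|_{\Xi_\lambda}\cong\gamma^*\mathrm{Four}(\mathcal F).$$
The Fourier transform is an equivalence. By Step 2, every $J$-equivariant sheaf on $\Xi_\lambda$ arises in this way. Outside $\Xi_\lambda$, the object $j_{\lambda!}\mathcal F\star I$ has nonzero stalks only where $|w|<|\lambda|$.

Every object is a finite extension of shifted sheaves on the $\Xi_\lambda$, extended by zero. The proposition follows by induction on the largest $|w|$ with a nonzero stalk. ∎

### 3.3. End of the proof

By Lemmas 3 and 4, the functor $\tau\mapsto\tau\star I$ is exact and fully faithful, and its image is closed under extensions. So the objects of $\mathcal C_a$ whose perverse cohomology lies in this image form a triangulated subcategory $\mathcal C_a'$. It contains every $\mathcal F\star I$.

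Choose $P'$ in a closed orbit of $\mathrm{Gr}_a$, and let $J\subset\mathcal T_a$ be its stabilizer. Then $J$ is also a subgroup of $\mathcal T_0=\mathrm{Aut}(P',Q)$, and the Hecke intertwiner identifies the two Weil structures on $BJ$. The fibre of $f:BJ\to B\mathcal T_a$ is a partial flag variety.

Hecke intertwiners compose, so $f_*(\mathcal F\star I)\cong(f_*\mathcal F)\star I$. By Proposition 5, the functor $f_*$ therefore takes values in $\mathcal C'_a$. For $\mathcal M\in\mathcal C_a^\heartsuit$ we have
$$\mathcal M={}^pH^0(\mathcal M\otimes f_*\Lambda)={}^pH^0(f_*f^*\mathcal M).$$
Hence $\mathcal M$ lies in the image. This proves Theorem B. ∎

## 4. Local functoriality

By Theorem B, we may define representations $\Phi^i(\rho)$ of $\check S$ by
$${}^pH^i(\rho*I)=\Phi^i(\rho)\star I.$$
Put $\Phi=\bigoplus_i\Phi^i$. Short exact sequences in $\rho$ give long exact sequences of the $\Phi^i$. By (L2),
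$$\dim\Phi(\rho)=\dim\rho\qquad\text{when }\Lambda=\mathbb K.\tag{4}$$

### 4.1. Fusion

We use a theorem of Hansen and Scholze, extending one of Gaitsgory [HS, Theorem 1.9 and the discussion after it]. If a complex is universally locally acyclic (ULA) over a smooth base, then so are its perverse cohomology sheaves. Their formation commutes with restriction to fibres, once the t-structure is shifted by the dimension of the base. This holds for $\mathbb K$, $\mathbb O$ and $\mathbb F$. We always make this shift.

**Lemma 6.** Let $\Lambda$ be a field. Then $\Phi$ is monoidal. There is $\epsilon\in\{0,1\}$, depending only on $m,n$, with the following property. For $\rho,\rho'$ of degrees $a,a'$, the functor $\Phi$ carries the symmetry of $\rho\otimes\rho'$ to the flip multiplied by $(-1)^{ii'+\epsilon aa'}$ on $\Phi^i(\rho)\otimes\Phi^{i'}(\rho')$.

The same holds for free representations over $\mathbb O$, provided $\Phi$ takes free representations to free representations.

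*Proof.* Let $\rho^1,\dots,\rho^r$ be homogeneous. Let $\mathcal X(\rho^1,\dots,\rho^r)$ be the object on $\mathcal Y_{\mathbf a}$ obtained by acting on $I$ with $\rho^j$ at $x_j$. Define $\mathcal X'(\tau^1,\dots,\tau^r)$ similarly, using $\star$.

Morphisms of perverse objects can be computed after pullback along the section $\mathbb A^r\to\mathcal Y_{\mathbf a}$ given by split bundles. There the two Schrödinger models consist of complexes on vector bundles over $\mathbb A^r$, related by a partial Fourier transform.

In its own model, each of $\mathcal X$ and $\mathcal X'$ is a proper pushforward of a smooth pullback of the fusion sheaf of [MV]. Hence it is ULA over $\mathbb A^r$. So all ${}^pH^j\mathcal X$ are ULA, and $\mathcal X'$ is perverse by Lemma 3.

For a ULA perverse sheaf and the inclusion $\iota$ of a diagonal, $\iota^*[-1]\cong\iota^![1]$ gives a perverse sheaf. Such a sheaf is therefore the intermediate extension from the locus of distinct points. The Fourier transform preserves intermediate extensions.

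Over distinct points, factorization and the Künneth formula give
$${}^pH^j\mathcal X(\rho^1,\dots,\rho^r)\cong\bigoplus_{i_1+\dots+i_r=j}\mathcal X'(\Phi^{i_1}\rho^1,\dots,\Phi^{i_r}\rho^r).\tag{5}$$
Over $\mathbb O$, this is where freeness is used. The isomorphism (5) extends uniquely over $\mathbb A^r$. Restricting to the diagonal for $r=2$ gives $\Phi(\rho\otimes\rho')\cong\Phi(\rho)\otimes\Phi(\rho')$. The case $r=3$ gives associativity, and clearly $\Phi(\mathbf 1)=\mathbf 1$.

Compatibility with exchanging $x_1$ and $x_2$ can be checked off the diagonal. The Künneth formula contributes $(-1)^{ii'}$. The only other signs come from the normalizing shifts and from the sign convention in the Satake commutativity constraint. The parities involved are fixed multiples of the degree, since $M$ and $V$ have even rank and $d_\lambda$ is even in degree zero. Together they contribute $(-1)^{\epsilon aa'}$. ∎

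### 4.2. Absence of torsion

**Lemma 7.** The functor $\Phi$ takes free $\mathbb O$-representations to free ones. On them it is exact and symmetric monoidal, for the ordinary flip. If $\rho$ has degree $a$ and $\Phi^i(\rho)\neq0$, then $i\equiv\epsilon a\pmod 2$.

*Proof.* First let $\rho$ be a homogeneous representation over $\mathbb F$, and put $N=\dim\rho+1$. The operator $\sum_{\sigma\in\mathfrak S_N}\mathrm{sgn}(\sigma)\sigma$ vanishes on $\rho^{\otimes N}$.

By Lemma 6, its image under $\Phi$ sends a tensor of homogeneous basis vectors to a signed sum of its permutations. This sum is nonzero if the $N$ vectors are distinct. Hence
$$\dim_{\mathbb F}\Phi(\rho)\le\dim_{\mathbb F}\rho.\tag{6}$$

Now let $\rho$ be free over $\mathbb O$. We have exact sequences
$$0\to\Phi^i(\rho)/\varpi\to\Phi^i(\rho/\varpi)\to\Phi^{i+1}(\rho)[\varpi]\to0.$$
By (4), $\Phi(\rho)$ and $\rho$ have the same rank. Any torsion in $\Phi(\rho)$ would contradict (6) for $\rho/\varpi$. So $\Phi(\rho)$ is free, and Lemma 6 applies over $\mathbb O$.

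For a short exact sequence of free representations, the connecting maps vanish over $\mathbb K$ by semisimplicity. Their targets are free, so they vanish over $\mathbb O$. Thus $\Phi$ is exact.

Finally, apply (4) to $\mathrm{Sym}^2\rho$ and $\wedge^2\rho$ over $\mathbb K$. It shows that $\Phi$ preserves the trace of the symmetry of $\rho\otimes\rho$. This reads
$$\sum_i(-1)^{i+\epsilon a}\dim\Phi^i(\rho)=\dim\rho=\sum_i\dim\Phi^i(\rho).$$
So $i\equiv\epsilon a$ whenever $\Phi^i(\rho)\ne0$, and all the signs in Lemma 6 equal $+1$. ∎

### 4.3. Proof of Theorem C

Exact faithful symmetric monoidal functors from free $\check B$-representations to finite free $\mathbb O$-modules correspond to $\check B$-torsors over $\mathbb O$ [Br]. These torsors are trivial, by Lang's theorem and Hensel's lemma. So by Lemma 7, on free representations $\Phi$ is restriction along a homomorphism
$$\kappa:\check S\times\mathbb G_m\to\check B$$
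over $\mathbb O$, with $\Phi^i$ the part of weight $i$.

Every representation has a two-term resolution by free ones [Se]. The long exact sequence then gives $\Phi^i(\rho)\cong\rho_i$ functorially for all $\rho$. This includes representations over $\mathbb F$. For these the identification is monoidal, since each is a quotient of the reduction of a free representation.

It remains to identify $\kappa$. Write $\check B=\mathrm{GSpin}_N$. By (L2), over $\overline{\mathbb Q}_\ell$ the maps $\kappa$ and $\kappa_0$ give isomorphic restrictions of every representation. Their projections to $\mathrm{SO}_N$ are therefore conjugate under $\mathrm O_N$. They are conjugate under $\mathrm{SO}_N$, because the image of $\kappa_0$ fixes a nonisotropic vector and so commutes with a reflection.

After conjugation, $\kappa$ and $\kappa_0$ differ by a homomorphism to the central $\mathbb G_m$. Its square is trivial, as one sees from the spinor norm character. So it is trivial by connectedness.

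Finally, a homomorphism from a reductive group scheme over $\mathbb O$ to $\check B$ that is generically a closed immersion is a closed immersion, provided its geometric generic source has no normal subgroup $\mathrm{SO}_{2j+1}$ with $j\ge1$ [PY, Corollary 1.3]. This applies to $\check S$, whose derived group is simply connected. ∎

### 4.4. Iterated Hecke functors

Let $m\in\{n,n+1\}$. Then $\Phi=\Phi^0$, and we have isomorphisms $\phi_\rho:\rho*I\to\Phi\rho\star I$. For flat $\rho,\rho'$ consider the composite
$$\rho*(\rho'*I)\to\rho*(\Phi\rho'\star I)\cong\Phi\rho'\star(\rho*I)\to\Phi\rho'\star(\Phi\rho\star I).\tag{7}$$

Place $\rho$ at $x_1$ and $\rho'$ at $x_2$. Then (7) is defined over $\mathbb A^2$, using (5) for $(\mathbf 1,\rho')$ and $(\rho,\mathbf 1)$ and the commutation of §2.2. Off the diagonal it equals $\phi_\rho\boxtimes\phi_{\rho'}$, up to a Koszul sign $(-1)^{\epsilon'aa'}$ with $\epsilon'$ fixed. So it agrees with (5) everywhere, up to that sign.

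Multiply $\phi_\rho$ by $(-1)^{\epsilon'a(a-1)/2}$ in degree $a$. Then (7) equals $\phi_{\rho\otimes\rho'}$.

### 4.5. Splitting

Everything at one point is equivariant for the connected group $\mathrm{Aut}\,O$ of coordinate changes. The objects are equivariant by construction. The isomorphisms of Theorem C are equivariant because they are morphisms of perverse sheaves.

**Lemma 8.** Under the hypotheses of Theorem A(3), the object $\rho*I$ is $\mathrm{Aut}\,O$-equivariantly the sum of its shifted perverse cohomology sheaves.

*Proof.* Take $\rho$ homogeneous. The occurring weights $i$ then have the same parity. So it suffices to show that $\mathrm{Hom}^j(\rho_i\star I,\rho_{i'}\star I)=0$ for odd $j$.

This group is $\mathrm{Hom}^j(\mathcal F\star I,I)$, where $\mathcal F$ corresponds to $\rho_{i'}^\vee\otimes\rho_i$. That representation has degree zero and is tilting [Ma]. In good characteristic, tilting representations correspond to parity sheaves [MR]. So the stalks of $\mathcal F$ lie in even degrees.

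The group $J_\lambda\rtimes\mathrm{Aut}\,O$ is connected and has no odd torsion primes, so its classifying stack has only even cohomology. Stratify $\mathcal F$ and apply the equivariant form of (3). ∎

**A non-split example.** Let $m\ge n+2$, let $\Lambda$ have characteristic $2$, and let $\rho$ be the vector representation of $\check H$. Then $\rho_2=\mathbf 1$.

The Satake sheaf of $\rho$ is constant on the quadric $\mathcal Q\subset\mathbb P^{2m-1}$. Up to shift, the stalk of $\rho*I$ at the origin of the $L$-model is $R\Gamma(\mathcal Q)\in D(B\mathrm{SO}_{2m})$. If $I[-2]$ were a summand of $\rho*I$, then $H^*(B\mathrm{SO}_{2m})$ would act faithfully on the finite module
$$H^*_{\mathrm{SO}_{2m}}(\mathcal Q)=H^*(B(\mathbb G_m\times\mathrm{SO}_{2m-2})).$$
In characteristic $2$ these two rings have Krull dimensions $2m-1$ and $2m-2$, a contradiction.

## 5. Proof of Theorem A

Let ${}^a\mathrm{Bun}$ classify a point $\tilde x\in\tilde X$ with image $x$, torsors $(M,A)$ and $(V,C)$ on $X$, and an isomorphism $A\otimes C\cong\Omega(ax)$. This stack is smooth. The point $\tilde x$ splits $H$ near $x$, so restriction to the disc defines a map ${}^a\mathrm{Bun}\to[\mathcal Y_a/\mathrm{Aut}\,O]$. The subspace $\Gamma=H^0(X-x,W)\subset W_F$ is Lagrangian.

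**Proposition 9.** There are intertwiners $\theta_a$ over $\overline{\mathbb Z}_\ell$, from our Weil structure pulled back to ${}^a\mathrm{Bun}$ to the model of $\Gamma$, with the following property. On each Hecke correspondence, with Hecke intertwiner $h$, there is an isomorphism $\theta_a\circ h\cong\theta_{a'}$. These isomorphisms are compatible with composition.

*Proof. Rational coefficients.* An *enhancement* of a Lagrangian $N\subset R^\perp/R$ is a square root of the line
$$C_x^{-anm}\otimes\det(W:R)\otimes\det N.$$
By [LL, Theorem 1], two enhanced Lagrangians have a canonical intertwiner over $\overline{\mathbb Q}_\ell$, and these intertwiners compose. They therefore define a Weil structure.

Lysenko identifies the enhancements at the two ends of a local Hecke correspondence [Ly, §5.3]. He also enhances $L\otimes V_F$ [Ly, §5.5], and enhances $\Gamma$ compatibly with Hecke correspondences [Ly, §6.1]. His determinant formulas use no coordinate, so they hold as $\tilde x$ varies.

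By Lemma 1, this Weil structure is ours. By (I2), its Hecke intertwiners differ from ours by rank one local systems on the local Hecke stacks. These local systems are trivial, since Schubert varieties are simply connected and the groups acting are connected. This gives rational $\theta_a$ with $\theta_a\circ h\cong\theta_{a'}$.

For $a=0$, the intertwiner $\theta_0$ is pulled back from $\mathrm{Bun}_{G,H}$. Indeed, it is the intertwiner between $W/W(-D)$ and $H^0(X,W(D))$ in $W(D)/W(-D)$ attached to Lysenko's square root of $\det R\Gamma(X,W)$. This makes sense for any sufficiently large effective divisor $D$. It is unchanged when $D$ is enlarged [LL, §§5–6], so it does not depend on $D$.

*Integral forms.* Integral intertwiners exist locally by (I1). By (I2), the integral forms of $\theta_a$ form a torsor under the constant group $\overline{\mathbb Q}_\ell^\times/\overline{\mathbb Z}_\ell^\times\cong\mathbb Q$. Such a torsor on a smooth stack is trivial.

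Choose integral forms, with that of $\theta_0$ chosen on $\mathrm{Bun}_{G,H}$. Then $\theta_a\circ h$ and $\theta_{a'}$ differ by a rank one $\overline{\mathbb Z}_\ell$-local system. It is rationally trivial, hence trivial.

*Composition.* Choose an isomorphism $\theta_a\circ h\cong\theta_{a'}$ on each component of the Hecke correspondence for the product of the two groups. The failure of compatibility with composition is a $2$-cocycle with values in $\overline{\mathbb Z}_\ell^\times$. It lives on the action groupoid of $\pi_1(\mathrm{GSp}_{2n})\times\pi_1(\mathrm{GSO}_{2m})$ on $\pi_0(\bigsqcup_a{}^a\mathrm{Bun})$.

A stabilizer preserves $\deg A$ and $\deg C$. So it lies in $\pi_1(\mathrm{SO}_{2m})$ and is cyclic. The second cohomology of a cyclic group acting trivially on a divisible group vanishes. The cocycle is thus a coboundary, and we rescale our choices to remove it. ∎

For an $\mathrm{Aut}\,O$-equivariant object $\mathcal M$ of $\mathcal C_a$, define $\Theta_a(\mathcal M)\in D({}^a\mathrm{Bun})$ as follows. Pull $\mathcal M$ back, apply $\theta_a$, and restrict to the identity of the Heisenberg group. Then shift by
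$$1+\dim\mathrm{Bun}_{G,H}-\tfrac12\,\mathrm{rank}(R^\perp/R).$$
On each quasi-compact open substack we take $R$ small enough that $R\cap\Gamma=0$. The transition functors are then shifted smooth pullbacks, so the result is independent of $R$.

By construction $\Theta_0(I)=\Lambda_{\tilde X}[1]\boxtimes\mathrm{Aut}^\Lambda$ for a complex $\mathrm{Aut}^\Lambda$ on $\mathrm{Bun}_{G,H}$. Its stalks are shifted free modules of rank one, since over a point $\theta_0$ is an averaging functor. Over $\overline{\mathbb Q}_\ell$ it is $\mathrm{Aut}_{G,H}$, by [LL, Theorem 3]. This is the required integral form.

Proposition 9 and proper base change show that $\Theta$ commutes with both kinds of Hecke functor, compatibly with composition. In particular,
$$\Theta_a(\rho*I)\cong H_B^\leftarrow(\rho,\mathrm{Aut}^\Lambda),\qquad\Theta_a(\tau\star I)\cong H_S^\rightarrow(\tau,\mathrm{Aut}^\Lambda).$$

Let $\mathfrak p:{}^a\mathrm{Bun}\to\tilde X\times\mathrm{Bun}_B$ and $\mathfrak q:{}^a\mathrm{Bun}\to\mathrm{Bun}_S$ be the projections. Consider the exact functor
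$$\mathcal M\mapsto\mathfrak p_!\big(\mathfrak q^*K\otimes\Theta_a(\mathcal M)\big)[-\dim\mathrm{Bun}_S].$$
It sends $\rho*I$ to $H^\leftarrow_B(\rho,F_B(K))$, and it sends $\tau\star I$ to $(\mathrm{id}\boxtimes F_B)H^\leftarrow_S(\tau,K)$. This is the computation of [Ly, §6.2]. It uses only base change and the projection formula, so it holds over $\Lambda$.

Apply this functor to the perverse filtration of $\rho*I$. Theorem C gives part (1), §4.4 gives part (2), and Lemma 8 gives part (3). ∎
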